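\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\FF{\mathbb F\mathbb F}
\def\fg{\mathfrak g}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\tbase{{\rm Base}\,}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{On lines and the fundamental forms of minuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Landsberg and Manivel that the
higher fundamental forms of a minuscule variety are the prolongations of the
second one. We show that a function which is linear along the lines of the
variety is linear, using little more than complete reducibility. A variant
answers a question of Fu and Hwang on Euler-symmetric varieties.
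\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P\subset\PP V$ be a minuscule variety, that is, a compact Hermitian
symmetric space in its minimal homogeneous embedding, and let $x\in X$. The
main theorem of Landsberg and Manivel \cite[Theorem 3.1]{LM} is the
\emph{strict prolongation property} of its fundamental forms:
$$|\FF^{k+1}_{X,x}|=|\FF^2_{X,x}|^{(k-1)}\qquad\text{for all }k\ge2 .$$

We prove this in \S3 (see Theorem \ref{main}) by considering the functions on
the open cell of $X$ that are linear along every line. They form a
finite dimensional space, because the directions of lines span the tangent
space. This space is a $\fg$-module, because $G$ permutes the lines. It cannot
split, because every nonzero submodule contains the constants. So it is $V^*$,
and the theorem is this equality read degree by degree.
\footnote{\emph{Keywords}: fundamental forms, prolongation, Hermitian symmetric
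space, lines. \emph{AMS classification}: 14M15, 53A20.}

The proof in \cite{LM} starts from the presentation of $V$ by generators and
relations \cite[Lemme 7.2.5]{dix}, reorders the relations in the enveloping
algebra, and ends with a diagram chase. The shortest route we know from that
presentation is \cite[Lemma 3.1]{FFL}. One can also use Kostant's theorem on
Lie algebra cohomology \cite{kos}, as in \cite{BCEG}. In each case the
substance lies in the quoted result. The standard proof of the presentation
\cite[\S21]{hum} uses Verma modules, the Poincar\'e--Birkhoff--Witt theorem,
local nilpotence of the simple root vectors, the Weyl group symmetry of the
weights, and finally complete reducibility. Of these ingredients we keep only
the last.

The description of $V^*$ by differential equations is not itself new. It is
the dual form of the presentation, and goes back to Zhelobenko's indicator
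systems \cite{zhe}; see \cite{GMM} for Lagrangian Grassmannians. For ordinary
Grassmannians it is the classical fact that rank one affine functions are
combinations of minors \cite[Chapter 5]{dac}, and our finiteness argument is
familiar in that subject. Functions linear along lines are studied on other
varieties in \cite{KZ}. Our final step is the usual irreducibility argument
in the Borel--Weil theorem. What we add is the use of lines to obtain
finiteness and invariance together, with no computation.

In \S2 we translate strict prolongation into a statement about lines. This
does not require homogeneity, and in \S4, which is not needed for Theorem
\ref{main}, we use it to answer a question of Fu and Hwang
\cite[Remark 4.8]{FH}.

\section{Inside the open cell}

We recall the definitions in \S\ref{defs}, read off the fundamental forms from
a polynomial chart in \S\ref{chart}, and compare them with lines in
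\S\ref{lines}. Throughout, $X\subset\PP V$ is a smooth irreducible complex
projective variety and $\hat X\subset V$ is its cone. A \emph{plane} is a two
dimensional linear subspace of $V$, so the planes in $\hat X$ correspond to
the lines on $X$.

\subsection{Fundamental forms and prolongations}\label{defs}

Let $T=T_xX$, and let $t\mapsto[\phi(t)]$ be a local parametrization of $X$ at
$x$, with $\phi$ a holomorphic map from a neighborhood of $0\in T$ to $\hat X$.
The system $|\FF^k_{X,x}|\subset S^kT^*$ consists of the terms of degree $k$
of those functions $\xi\circ\phi$, $\xi\in V^*$, that vanish to order at least
$k$ at $0$. These $\xi$ are the equations of the $(k-1)$-st osculating space,
so this is the system of \cite[\S2.1]{LM}. We regard it as a vector space.

For $A\subset S^2T^*$, the \emph{prolongation} $A^{(l)}\subset S^{l+2}T^*$ is
the space of forms whose partial derivatives of order $l$ all lie in $A$.

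\subsection{A polynomial chart}\label{chart}

\begin{defi}
A \emph{graded chart} at $x=[v]\in X$ consists of a grading
$V=\bigoplus_{k\ge0}V_k$ with $v\in V_0$, and a vector space $T$ of commuting
endomorphisms of $V$, such that $TV_k\subset V_{k+1}$, the group $\exp(T)$
preserves $X$, the map $t\mapsto tv$ is injective, and $\dim T=\dim X$.
\end{defi}

Fix such a chart and put
$$\phi(t)=\exp(t)v=v+tv+\tfrac12t^2v+\cdots .$$
The components of $c\,\phi(t)$ in $V_0$ and $V_1$ are $cv$ and $c\,tv$. Hence
$(c,t)\mapsto c\,\phi(t)$ is an injective immersion of $\CC^*\times T$ in
$\hat X\setminus0$, and by dimension it is biholomorphic onto an open subset
$\Omega$. We identify $T$ with $T_xX$. We also identify a holomorphic function
$f$ on $T$ with the function on $\Omega$, homogeneous of degree one, given by
$$\hat f(c\,\phi(t))=c\,f(t).$$

Linear forms on $V$ give the space of polynomials
$F=\{\xi\circ\phi\mid\xi\in V^*\}$. Since $t^kv\in V_k$, this space is graded.
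It contains the constants, and its component of degree $k$ is
$$F_k=\{t\mapsto\xi(t^kv)\mid\xi\in V^*\}=|\FF^k_{X,x}|.$$
In particular the cone over $\tbase|\FF^2_{X,x}|$ is
$$B=\{y\in T\mid y^2v=0\}.$$

\subsection{Lines in the chart}\label{lines}

Let $\partial_y$ denote the derivative in the direction $y$, and let
$$\cA=\{f\text{ holomorphic on }T\mid\partial_y^2f=0\text{ for all }y\in B\}.$$

\begin{lemm}\label{linear}
A holomorphic function $f$ on $T$ lies in $\cA$ if and only if $\hat f$ is
linear on $\Pi\cap\Omega$ for every plane $\Pi\subset\hat X$. In particular
$F\subset\cA$.
\end{lemm}

\begin{proof}
If $0\neq y\in B$, then $\phi(sy)=v+syv$, so
$\langle v,yv\rangle\subset\hat X$. Conversely, a plane in $\hat X$ through
$v$ lies in the tangent space $\CC v\oplus Tv$, so it is $\langle v,yv\rangle$
for some $y\in T$. For small $s$ the vector $v+syv$ is in $\Omega$, and its
components in $V_0$ and $V_1$ force it to be $\phi(sy)$. Thus $y^2v=0$.

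Translating, the planes in $\hat X$ that meet $\Omega$ are the
$\exp(t)\langle v,yv\rangle$ with $t\in T$ and $0\ne y\in B$. The point
$\exp(t)(av+byv)$ is in $\Omega$ exactly when $a\ne0$, and there $\hat f$ takes
the value $a\,f(t+\frac ba y)$. This is linear in $(a,b)$ if and only if
$f(t+sy)$ is affine in $s$.
\end{proof}

\begin{lemm}\label{reduction}
Suppose every polynomial in $\cA$ belongs to $F$. Then $|\FF^2_{X,x}|$ is the
space of all quadrics vanishing on $B$, and
$|\FF^{k+1}_{X,x}|=|\FF^2_{X,x}|^{(k-1)}$ for $k\ge2$.
\end{lemm}

\begin{proof}
We have $F_k=\cA\cap S^kT^*$ for all $k$. The first assertion follows because
$\partial_y^2q=2q(y)$ for a quadric $q$. If $f\in S^{k+1}T^*$, the form
$\partial_y^2f$ has degree $k-1$, so it is zero if and only if
$\partial_y^2Df=D\partial_y^2f=0$ for every partial derivative $D$ of order
$k-1$. Hence $f\in F_{k+1}$ if and only if every such $Df$ is in $F_2$.
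\end{proof}

\section{Minuscule varieties}

We describe the chart of a minuscule variety in \S\ref{minchart} and prove the
theorem in \S\ref{minthm}. Apart from elementary facts on roots and on
$\mathfrak{sl}_2$-modules, we use only Weyl's theorem \cite[\S6.3]{hum}:
\emph{in a finite dimensional module over a complex semi-simple Lie algebra,
every submodule has a complementary submodule.}

\subsection{Their charts}\label{minchart}

Let $G$ be a simply connected complex semi-simple group with Lie algebra
$\fg$. In each simple factor choose a simple root having coefficient one in
the highest root, and let $S$ index the chosen roots. Let $V$ be the
irreducible module of highest weight $\lambda=\sum_{i\in S}\omega_i$, with
highest weight vector $v$. The minuscule varieties are the orbits
$X=G[v]\subset\PP V$. (The theorem is stated in \cite{LM} for $G$ simple;
products require no extra work.)

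Give $\sum_jm_j\alpha_j$ the degree $\sum_{i\in S}m_i$. Then
$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and $\fg_0\oplus\fg_1$ is the stabilizer
of $[v]$. So $T=\fg_{-1}$ is abelian of dimension $\dim X$, and $t\mapsto tv$
is injective on $T$. Let $V_k$ be the sum of the weight spaces of weights
$\lambda-\beta$ with $\beta$ of degree $k$. Then $TV_k\subset V_{k+1}$, and we
have a graded chart at $[v]$.

\subsection{Their fundamental forms}\label{minthm}

\begin{theo}[Landsberg--Manivel]\label{main}
For every point $x$ of a minuscule variety $X\subset\PP V$ and every $k\ge2$,
$$|\FF^{k+1}_{X,x}|=|\FF^2_{X,x}|^{(k-1)}.$$
Moreover, $|\FF^2_{X,x}|$ consists of all the quadrics that vanish on its base
locus.
\end{theo}

\begin{rema}
The last assertion is part of \cite[Corollary 3.6]{LM}, where it is deduced
from a case by case description of the fundamental forms.
\end{rema}

\begin{proof}
By homogeneity we may take $x=[v]$. By Lemma \ref{reduction} it suffices to
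show that $\cA=F$.

\smallskip
\emph{Step 1: $\cA$ is a finite dimensional space of polynomials.}
For $i\in S$ we have $\langle\lambda,\check\alpha_i\rangle=1$, so
$\fg_{-\alpha_i}\subset B$ by the theory of $\mathfrak{sl}_2$. The connected
group with Lie algebra $\fg_0$ preserves $T$ and $\CC v$, hence $B$. Therefore
$\fg_0\oplus\langle B\rangle$ is a subalgebra of $\fg$. It contains the root
space of every negative simple root, so it contains $T$. Thus $B$ contains a
basis $y_1,\ldots,y_n$ of $T$. In the corresponding coordinates, the Taylor
series of any $f\in\cA$ involves only square-free monomials.

\smallskip
\emph{Step 2: $\cA$ is a $\fg$-module.}
Since $G$ acts linearly on $\hat X$, its Lie algebra acts on the holomorphic
functions on $\Omega$ that are homogeneous of degree one, by
$$(Z\hat f)(p)=\frac{d}{dr}\Big|_{r=0}\hat f(e^{-rZ}p),\qquad Z\in\fg .$$
So $\fg$ acts on the holomorphic functions on $T$. The subspace $F$ is a
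submodule, and $z\in T$ acts as $-\partial_z$.

Let $f\in\cA$, $t\in T$ and $0\ne y\in B$. For each $r$, the curve
$$s\longmapsto e^{-rZ}\phi(t+sy)=e^{-rZ}\exp(t)(v+syv)$$
is an affinely parametrized line inside a plane of $\hat X$. By Lemma
\ref{linear}, the function $\hat f(e^{-rZ}\phi(t+sy))$, which is holomorphic
near $r=s=0$, is affine in $s$. So is its derivative at $r=0$, which is
$(Zf)(t+sy)$. Hence $Zf\in\cA$.

\smallskip
\emph{Step 3: $\cA=F$.}
By Weyl's theorem, $\cA=F\oplus F'$ for some submodule $F'$. The elements of
$F'$ are polynomials, and $F'$ is stable under every $\partial_z$. If $F'$
contained a nonzero polynomial, repeated differentiation would produce a
nonzero constant in $F'$. But the constants lie in $F$. So $F'=0$.
\end{proof}

\begin{exam}
For a Grassmannian, $T$ is a space of matrices, $B$ is the set of matrices of
rank at most one, and $F_k$ is spanned by the $k\times k$ minors. The equality
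$\cA=F$ is the characterization of minors recalled in \S1.
\end{exam}

\section{Euler-symmetric varieties}

In this section we replace the group by linear normality. A nondegenerate
variety $X\subset\PP V$ is \emph{Euler-symmetric} if each general point is an
isolated fixed point of a linear $\CC^*$-action on $X$ that acts on the tangent
space by scalars. Fu and Hwang call the system of fundamental forms
\emph{saturated} when it satisfies the two conclusions of Theorem \ref{main}.
They ask whether this holds for linearly normal Euler-symmetric prime Fano
manifolds \cite[Remark 4.8]{FH}. We have not found an answer in the
literature.

\begin{theo}\label{euler}
Let $X\subset\PP V$ be a smooth, linearly normal, Euler-symmetric variety of
Picard number one, covered by lines. Then both conclusions of Theorem
\ref{main} hold at a general point $x\in X$.
\end{theo}

We use two known facts. First, by \cite[Theorem 3.7]{FH} and the formula for
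the action in its proof, $X$ has a graded chart at $x$, and
$t\mapsto[\phi(t)]$ is an isomorphism of $T$ onto a Zariski open set
$U\subset X$. Second, on a smooth complex projective variety, a rational curve
through a very general point is free, and a general deformation of a free
rational curve misses any given closed subset of codimension at least two
\cite[II.3.11 and II.3.7]{kol}. The second fact is applied to such varieties
in a similar way in \cite[\S5]{FH}.

\begin{proof}
Let $f\in\cA$ be a nonzero polynomial. Then $\hat f$ defines a rational
section $\sigma$ of $\cO_X(1)$, regular on $U$. Write its divisor as
$D_0-D_\infty$, with $D_0$ and $D_\infty$ effective and without common
component.

Suppose $D_\infty\neq0$. Deforming a line through a very general point of $U$,
we find a line $\ell\subset X$ that meets $U$ and misses $D_0\cap D_\infty$.
Since the Picard number is one, $D_\infty$ is ample and meets $\ell$. As
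$\ell\not\subset D_\infty$, the restriction $\sigma|_\ell$ has a pole. But
$\sigma|_\ell$ is a linear form by Lemma \ref{linear}, a contradiction.

Thus $\sigma\in H^0(X,\cO_X(1))=V^*$, that is, $f\in F$. Now apply Lemma
\ref{reduction}.
\end{proof}

\end{document}
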